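\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}}{\ \ \endpf\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Essential self-adjointness of invariant differential operators characterizes real spherical spaces}
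\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/H$ be a homogeneous space, where $G$ and $H$ are real reductive algebraic groups. Firstly, we prove that all symmetric invariant differential operators on $G/H$ are essentially self-adjoint if and only if $G/H$ is real spherical. Secondly, we determine exactly which invariant operators of order at most three on $SL_3(\R)/A$ are essentially self-adjoint. The two cubic generators are not, and neither is the Laplacian of a generic invariant pseudo-Riemannian metric. Thirdly, we show that the first result fails if $H$ is only assumed to be algebraic and unimodular.
\end{abstract}

\section{Introduction}

Let $\mathbf G$ be a connected reductive algebraic group over $\R$ and $\mathbf H$ a reductive $\R$-subgroup. Let $G\subset\mathbf G(\R)$ and $H\subset G\cap\mathbf H(\R)$ be open subgroups. We call $X=G/H$ a \emph{reductive homogeneous space}. It carries an invariant measure, and we regard the elements of the algebra $\mathbb D(X)$ of invariant differential operators as operators in $L^2(X)$ with domain $C_c^\infty(X)$. This paper determines the spaces $X$ on which every symmetric element of $\mathbb D(X)$ is essentially self-adjoint.

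Symmetric operators coming from the center of the enveloping algebra are always essentially self-adjoint \cite{Seg,NS}. Van den Ban \cite{Ba} proved that on a semisimple symmetric space all symmetric invariant operators are, and a version for spherical spaces is given in \cite[Proposition 5.20]{De}. For standard quotients of symmetric spaces, see \cite{KK,MO}. In the opposite direction, Thomas \cite{Th} exhibited a symmetric left invariant operator on the Heisenberg group which is not essentially self-adjoint.

The work closest to ours is that of Fang, Li and Zhang \cite{FLZ} on the non-spherical space $SL_3(\R)/A$, where $A$ is the group of positive diagonal matrices. They presented $\mathbb D(SL_3(\R)/A)$ by three quadratic and two cubic generators. They proved essential self-adjointness for the quadratic generators and for the symmetric central elements. Their results do not cover the cubic generators, or general linear combinations of the quadratic ones.
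\medskip

To state the results we fix some notation. Write $\ii=\sqrt{-1}$, and let $D^*$ be the formal adjoint of $D$. Let $\g,\h$ be the Lie algebras of $G,H$. We identify $\g^*$ with $\g$ by a nondegenerate invariant symmetric form $\langle\,,\rangle$, so that the cotangent space of $X$ at the base point is $\h^\perp$. The space $X$ is \emph{real spherical} if a minimal parabolic subgroup $P_0\subset G$ has an open orbit on it. Our main result is

\begin{theorem}\label{main}
For a reductive homogeneous space $X=G/H$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every symmetric element of $\mathbb D(X)$ is essentially self-adjoint.
\item $D^*D$ is essentially self-adjoint for every $D\in\mathbb D(X)$.
\item No nonzero nilpotent element of $\h^\perp$ has a closed $H$-orbit.
\item $X$ is real spherical.
\item The multiplicities in the Plancherel decomposition of $L^2(X)$ are finite almost everywhere.
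\end{enumerate}
\end{theorem}

The implication (d)$\Rightarrow$(e) follows from the work of Kobayashi and Oshima \cite{KO}, and (e)$\Rightarrow$(a) is a standard argument. Our contribution is the converse (b)$\Rightarrow$(c)$\Rightarrow$(d). It also gives (e)$\Rightarrow$(d), an $L^2$ counterpart of \cite[Theorem A(2)]{KO}. Examples of infinite multiplicity in $L^2(X)$ were given in \cite{OS}.

The proof of (b)$\Rightarrow$(c) is by contradiction and does not single out an operator. On $SL_n(\R)/A$ we can be explicit. Following \cite{FLZ}, let $D_{jk}$ and $D_{jkl}$ be the invariant operators induced by the symmetrizations of $E_{jk}E_{kj}$ and $E_{jk}E_{kl}E_{lj}$, where the $E_{jk}$ are the matrix units. Then $D_{jk}$ and $\ii D_{jkl}$ are symmetric.

\begin{theorem}\label{sl}
Let $n\geq3$ and $a,b,c,s,s'\in\R$. Let $Z$ be a symmetric operator on $SL_n(\R)/A$ induced by the center of the enveloping algebra. Then
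\begin{equation}\label{family}
aD_{23}+bD_{13}+cD_{12}+\ii\left(sD_{123}+s'D_{213}\right)+Z
\end{equation}
is essentially self-adjoint if and only if $s=s'$ and $(a-b)(b-c)(c-a)=0$.
\end{theorem}

For $n=3$, every symmetric invariant operator of order at most three has the form \eqref{family}. Theorem \ref{sl} extends the self-adjointness theorem of \cite{FLZ} to all $n$, and shows that it fails for $\ii D_{123}$ and $\ii D_{213}$. The Laplacians of the invariant pseudo-Riemannian metrics on $SL_n(\R)/A$ are the operators $\sum_{j<k}a_{jk}D_{jk}$ with all $a_{jk}$ real and nonzero. Hence, for every $n\geq 3$, there are invariant metrics arbitrarily close to the Killing metric whose Laplacians are not essentially self-adjoint. We do not classify individual operators beyond \eqref{family}.

Finally, the reductivity of $H$ cannot be replaced by the existence of an invariant measure.

\begin{proposition}\label{nonred}
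There is a unimodular subgroup $H$ of $G=SL_2(\R)^6$, the identity component of a real algebraic group, such that $G/H$ is not real spherical and every symmetric element of $\mathbb D(G/H)$ is essentially self-adjoint.
\end{proposition}

Let us outline the proofs. We are guided by the expected link between classical and quantum completeness (see \cite{CL}). If $X$ is not real spherical, we construct an invariant Hamiltonian whose reduced flow runs to infinity along an attracting ray. This is a radial sink as in microlocal scattering theory \cite{Me}. Instead of a pseudodifferential calculus, we use assumption (b) itself. It yields a G\aa rding inequality in $\mathbb D(X)$ and an operator version of Lyapunov's theorem on stable matrices, and these two statements are incompatible with a sink. For Theorem \ref{sl}, the Helgason--Fourier transform turns the operators into ordinary differential operators, whose boundary forms we compute at a singular point.

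The sink is constructed in \S\ref{symbols}, and Theorem \ref{main} is proved in \S\ref{esa}. Theorem \ref{sl} and Proposition \ref{nonred} are proved in \S\ref{secsl} and \S\ref{secnonred}. Appendix \ref{app} derives the ordinary differential operators.

\section{Structure of the Algebra of Invariant Symbols}\label{symbols}

We may assume that $H$ is Zariski dense in $H_\C:=\mathbf H(\C)$.

\subsection{Nilpotent elements with closed orbits}

Let $\mathfrak a_H$ be the Lie algebra of a maximal split torus of $\mathbf H$. We use two facts from \cite{Bi,RS}, valid for each $\xi\in\g$. First, $\Ad(H)\xi$ is closed if and only if $\Ad(H_\C)\xi$ is closed. Second, there is $Y\in\Ad(H)\mathfrak a_H$ such that $\lim_{t\to-\infty}\Ad(\exp tY)\xi$ exists and has a closed $H$-orbit. The isotropy argument below is similar to the one in \cite{Gi}.

\begin{proposition}\label{nilp}
If no nonzero nilpotent element of $\h^\perp$ has a closed $H$-orbit, then $X$ is real spherical.
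\end{proposition}

\begin{pf}{Proposition \ref{nilp}}
For $Y\in\mathfrak a_H$, let $\mathfrak n_Y$ be the sum of the eigenspaces of $\ad Y$ with positive eigenvalues. There are finitely many such subspaces, and each is the annihilator of the Lie algebra of a parabolic subgroup $P_Y\subset G$. The nilpotent elements of $\h^\perp$ form a closed $H$-stable set. By the hypothesis and the second fact, each of them lies in some $\Ad(H)\mathfrak n_Y$.

Let $\mathcal F=G/P_0$, let $\alpha$ be the canonical one-form on $T^*\mathcal F$, and let $J:T^*\mathcal F\to\g$ be the moment map. The values of $J$ are nilpotent. The set $J^{-1}(\mathfrak n_Y)$ is the union of the conormal bundles of the $P_Y$-orbits. By the Bruhat decomposition, $\Lambda:=\bigcup_YJ^{-1}(\mathfrak n_Y)$ is therefore a finite union of conormal bundles.

Let $\mathcal F'\subset\mathcal F$ be the open set on which the $H$-orbits have maximal dimension. Then $C:=J^{-1}(\h^\perp)|_{\mathcal F'}$ is a vector bundle whose rank is the codimension of these orbits. By the first paragraph, $C=H\cdot(C\cap\Lambda)$. All these sets are semialgebraic, so $C\cap\Lambda$ is a finite union of submanifolds $C_l$, each contained in one of the conormal bundles forming $\Lambda$.

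The form $\alpha$ is $H$-invariant, and it vanishes on each $C_l$ and on the $H$-orbits in $C$. Hence its pullback under each action map $H\times C_l\to C$ is zero. These maps cover $C$, so Sard's theorem shows that $\alpha|_C$ vanishes on a dense set, and hence everywhere. But $C\to\mathcal F'$ is a submersion, so $\alpha|_C$ vanishes only on the zero section. Thus $C$ has rank zero, and $H$ has an open orbit on $G/P_0$.
\end{pf}

\subsection{A Hamiltonian with an attracting ray}\label{ray}

Let $S=\bigoplus_kS_k$ be the graded algebra of real $H$-invariant polynomials on $\g$, with the Poisson bracket
\[
\{f,g\}(\xi)=\langle[\xi,\nabla f(\xi)],\nabla g(\xi)\rangle.
\]
Fix homogeneous generators $s_1,\dots,s_r$ of $S$ of positive degree. Fix a common multiple $d$ of their degrees such that $S_{kd}=(S_d)^k$ for all $k\geq1$; any sufficiently divisible $d$ will do. For a basis $\{m_a\}$ of $S_d$, put
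\[
\nu=\sum\nolimits_am_a^2\in S_{2d},\qquad \mathcal O=\bigcup\nolimits_{k\geq0}\nu^{-k}S_{2dk}.
\]
The algebra $\mathcal O$ is generated by the elements $m_am_b/\nu$, whose squares sum to $1$. Its set of real points $\Sigma:=\operatorname{Hom}_{\R\text{-alg}}(\mathcal O,\R)$ is therefore compact.

\begin{definition}
A polynomial $f\in S_{2dl}$, $l\geq1$, is \emph{definite} if $f/\nu^l>0$ on $\Sigma$.
\end{definition}

In the rest of this section, $e\in\h^\perp$ is a nonzero nilpotent element with a closed $H$-orbit. Invariants separate closed $H_\C$-orbits, so $\nu(e)>0$. Thus $e$ defines a point of $\Sigma$. Let $\m\subset\mathcal O$ be its maximal ideal.

\begin{lemma}\label{sink}
There are $k\geq2$ and $q\in S_{2dk+1}$ such that the derivation $\delta=\nu^{-k}\{q,\cdot\}$ satisfies $(\delta\nu)(e)=2d\,\nu(e)$, preserves $\m$, and has only negative eigenvalues on $\m/\m^2$.
\end{lemma}

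\begin{pf}{Lemma \ref{sink}}
Let $\widetilde H=H_\C\times\C^\times$ act on the affine variety $U=\{\xi\in\g_\C:\nu(\xi)\neq0\}$ by $(h,t)\xi=t\Ad(h)\xi$. Since $\Ad(H_\C)e$ is closed and $\nu((h,t)e)=t^{2d}\nu(e)$, the orbit $\mathcal Z=\widetilde He$ is closed in $U$. By Matsushima's theorem, the stabilizer $\Gamma$ of $e$ is reductive. Let $\mathcal I\subset\C[U]$ be the ideal of $\mathcal Z$, and put
\[
I=T_e\mathcal Z=\C e+[e,\h_\C],\qquad T=[e,\g_\C].
\]

Say that a function has \emph{weight one} if $(h,t)$ multiplies its values by $t$. The module $\mathcal I^j/\mathcal I^{j+1}$ consists of the sections of the homogeneous bundle on $\mathcal Z$ with fiber $\operatorname{Sym}^j(\g_\C/I)^*$. Complete reducibility of $\widetilde H$ therefore gives:
\begin{itemize}
\item[$(*)$] every form of degree $j$ on $\g_\C/I$ of weight one for $\Gamma$ is the degree $j$ Taylor term at $e$ of a function in $\mathcal I^j$ of weight one for $\widetilde H$.
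\end{itemize}

\emph{Step 1: the gradient.} Consider the affine space $\{y\in T:[e,y]=e\}$. By the Jacobson--Morozov theorem it is nonempty, and for each of its points, $-2y$ is the neutral element of an $\mathfrak{sl}_2$-triple through $e$. The reductive group $\Gamma$ acts on this space through $H_\C$, so it has a fixed point $y$. Taking the real part, we may assume $y\in\g$.

Since $e\in\h^\perp$, the linear form $\langle y,\cdot\rangle$ vanishes on $I$. It has weight one. By $(*)$ there is $p_0\in\mathcal I$ of weight one with $\nabla p_0(e)=y$, and we may take $p_0$ real. The vector field $[\xi,\nabla p_0(\xi)]-\xi$ is $\widetilde H$-equivariant and vanishes at $e$, hence on $\mathcal Z$. Its linearization at $e$ is
\[
L_0v=[v,y]-v+[e,\nabla^2p_0(e)v].
\]
It commutes with $\Gamma$, kills $I$ and preserves $T$. The quotient $\g_\C/T$ is spanned by the images of lowest weight vectors of the triple. So the eigenvalues of $L_0$ on $\g_\C/T$ are real and at most $-1$.

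\emph{Step 2: the Hessian.} The space $T$ carries the symplectic form $\Omega(v,[e,u])=\langle v,u\rangle$. It has weight one, and $\Omega([e,u],[e,u'])=\langle e,[u,u']\rangle$. We claim that
\begin{equation}\label{conf}
\Omega(L_0v,v')+\Omega(v,L_0v')=-\Omega(v,v'),\qquad v,v'\in T.
\end{equation}
The Hessian term of $L_0$ contributes zero, because the Hessian is symmetric. For $v=[e,u]$ we have $[v,y]-v=[e,[u,y]]$. So, with $v'=[e,u']$, the other terms contribute $\langle e,[[u,u'],y]\rangle=-\langle e,[u,u']\rangle$. This proves \eqref{conf}.

Let $I^\Omega\subset T$ be the $\Omega$-orthogonal of $I$. By \eqref{conf} and $L_0I=0$, we have an $L_0$-stable flag
\[
I\subset I^\Omega\subset T\subset\g_\C,
\]
and $L_0=-1$ on $T/I^\Omega$. Moreover, $\mathcal Q(v,v')=\Omega(v,(L_0+\frac12)v')$ is a symmetric form on $I^\Omega/I$, defined over $\R$ and of weight one. Extend it to $\g_\C/I$ by zero on a $\Gamma$-stable complement, apply $(*)$, and take the real part. We obtain a real $p_1\in\mathcal I^2$ of weight one whose Hessian at $e$ equals $\mathcal Q$ on $I^\Omega$.

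Put $p=p_0-p_1$. The linearization of $[\xi,\nabla p]-\xi$ at $e$ is $Lv=L_0v-[e,\nabla^2p_1(e)v]$. The correction kills $I$ and takes values in $I^\Omega$. Thus $L$ agrees with $L_0$ on $\g_\C/I^\Omega$. By the choice of $\mathcal Q$, it equals $-\frac12$ on $I^\Omega/I$.

\emph{Step 3: clearing denominators.} Choose $k\geq2$ so that $q=\nu^kp$ is a polynomial. Then $q\in S_{2dk+1}$. Since $p(e)=0$, the field $\nu^{-k}[\xi,\nabla q]$ equals $e$ at $e$. Euler's identity gives $(\delta\nu)(e)=2d\,\nu(e)$.

On functions of degree zero, $\delta$ acts as the vector field $\nu^{-k}[\xi,\nabla q]-\xi$, which vanishes on $\mathcal Z$. Its linearization at $e$ is
\[
L'v=Lv+k\langle y,v\rangle z,\qquad z=[e,\nabla\nu(e)]/\nu(e)\in T.
\]
For $v\in I^\Omega$ we have $\langle y,v\rangle=\Omega(v,e)=0$. Also $\langle y,z\rangle=-2d$. Hence $L'$ preserves the flag, and it agrees with $L$ on $I^\Omega$ and on $\g_\C/T$. Its eigenvalues on $T/I^\Omega$ lie in $\{-1,-1-2dk\}$. So all eigenvalues of $L'$ on $\g_\C/I$ are negative.

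\emph{Step 4: passing to invariants.} Put $F^j=(\mathcal I^j)^{\widetilde H}$, so that $F^1=\m\otimes\C$. The derivation $\delta$ preserves each $F^j$. For $j\geq1$ it acts on $F^j/F^{j+1}\subset\operatorname{Sym}^j(\g_\C/I)^*$ through $L'$, and so with negative eigenvalues. The algebra $\bigoplus_jF^j$ is finitely generated, being the algebra of invariants of the Rees algebra $\bigoplus_j\mathcal I^j$. Hence $F^j\subset(F^1)^2$ for large $j$, and the lemma follows.
\end{pf}

\begin{proposition}\label{triple}
There are $k\geq2$ and $q\in S_{2dk+1}$, $w\in S_{2dk}$, $b\in S_{4d}$ such that $w$ and $\{q,b\}-wb$ are definite, and $b(e)>0$.
\end{proposition}

\begin{pf}{Proposition \ref{triple}}
Take $k,q,\delta$ from Lemma \ref{sink}. The space $\m\cap\nu^{-1}S_{2d}$ generates the algebra $\mathcal O$ and the ideal $\m$. Choose a basis $x=(x_1,\dots,x_N)$ of it whose first members give a basis of $\m/\m^2$ and whose other members lie in $\m^2$. Then $x$ embeds $\Sigma$ in $\R^N$ and sends the point $e$ to $0$.

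For the members in $\m^2$ we trivially have $\delta x_j\equiv-x_j$ modulo $\m^2$. Hence $\delta x\equiv\Theta x$ modulo $\m^2$, where $\Theta$ is a real matrix with negative eigenvalues. Define
\[
\rho=\int_0^\infty|\exp(t\Theta)x|^2\,{\rm d}t\in\nu^{-2}S_{4d},\qquad \tau=\frac{\delta\nu}{\nu}-2d\in\m.
\]
Then $\rho$ is a positive definite quadratic form in $x$. On $\Sigma$ we have $\delta\rho=-|x|^2+O(|x|^3)$ and $\tau=O(|x|)$.

For $M>0$ put $\beta=1-M\rho$, $b=\nu^2\beta$ and $w=2d\,\nu^k(1+M\rho)$. Then $w$ is definite and $b(e)>0$. Since $1+M\rho=2-\beta$,
\[
\frac{\{q,b\}-wb}{\nu^{k+2}}=-M\delta\rho+2\tau\beta+2d\beta^2\geq-M\delta\rho-\frac{\tau^2}{d}+d(1-M\rho)^2.
\]
Fix $r_0>0$ such that $-\delta\rho\geq|x|^2/2$ for $|x|\leq r_0$, and let $M$ be large. For $|x|\leq r_0$, the first two terms on the right sum to at least $|x|^2$, while the third is nonnegative and equals $d$ at $x=0$. For $|x|\geq r_0$, the third term is bounded below by a positive multiple of $M^2$, while the others are $O(M)$. So $\{q,b\}-wb$ is definite.
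\end{pf}

\section{Essential Self-Adjointness}\label{esa}

Let $\mathcal A=U(\g_\C)^H$, with its standard filtration $\{\mathcal A_k\}$. Right differentiation maps $\mathcal A$ onto $\mathbb D(X)$. The formal adjoint corresponds to the antilinear anti-involution with $Y^*=-Y$ for $Y\in\g$. We normalize the symbol maps $\sigma:\mathcal A_k\to S_k\otimes\C$ by $\sigma(-\ii Y)=\langle Y,\cdot\rangle$. They are surjective, and
\[
\sigma(D^*)=\overline{\sigma(D)},\qquad\sigma(\ii[D,D'])=\{\sigma(D),\sigma(D')\}.
\]
In particular, each element of $S_k$ is the symbol of a symmetric element of $\mathcal A_k$. Inequalities between operators refer to their quadratic forms on $C_c^\infty(X)$.

\subsection{A Lyapunov theorem for invariant operators}

Put $\Dom(D)=\{u\in L^2(X):Du\in L^2(X)\}$, where $Du$ is taken in the sense of distributions. We shall work with the following condition.
\begin{itemize}
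\item[(D)] For every $D\in\mathcal A$, the space $C_c^\infty(X)$ is dense in $\Dom(D)$ in the graph norm.
\end{itemize}
The first lemma is a standard observation (cf.\ \cite{NS}).

\begin{lemma}\label{minmax}
Condition {\rm(b)} of Theorem \ref{main} implies {\rm(D)}.
\end{lemma}

\begin{pf}{Lemma \ref{minmax}}
Let $u\in\Dom(D)$ be orthogonal to $C_c^\infty(X)$ in the graph inner product. Then $u$ is orthogonal in $L^2(X)$ to $(1+D^*D)C_c^\infty(X)$. This space is dense, because $D^*D$ is nonnegative and essentially self-adjoint. So $u=0$.
\end{pf}

\begin{lemma}\label{lyap}
Assume {\rm(D)}. Let $P,B\in\mathcal A$ satisfy $B=B^*$, $P+P^*\leq-2$ and $BP+P^*B\geq0$. Then $B\leq0$.
\end{lemma}

\begin{pf}{Lemma \ref{lyap}}
For $\re z>-1$, both $z-P$ and $\bar z-P^*$ are bounded below in norm by $1+\re z$ on $C_c^\infty(X)$. By (D), their closures are adjoint to each other. Hence $z-\overline P$ is invertible, with $\|(z-\overline P)^{-1}\|\leq(1+\re z)^{-1}$. Fix $g\in C_c^\infty(X)$. The function
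\[
F(z)=\big((z-\overline P)^{-1}g,\,Bg\big)
\]
is holomorphic for $\re z>-1$ and bounded for $\re z\geq0$.

Let $\re z=0$ and $v=(z-\overline P)^{-1}g$. Then $B(z-P)v=Bg\in L^2(X)$. Applying (D) to $B(z-P)$, we find $v_n\in C_c^\infty(X)$ with $v_n\to v$ and $B(z-P)v_n\to Bg$. Therefore
\[
\re F(z)=\lim_n\re\big(v_n,B(z-P)v_n\big)=-\tfrac12\lim_n\big((BP+P^*B)v_n,v_n\big)\leq0.
\]
By the maximum principle for bounded harmonic functions, $\re F\leq0$ on the right half-plane. On the other hand,
\[
zF(z)=(g,Bg)+\big((z-\overline P)^{-1}Pg,Bg\big)\longrightarrow(g,Bg)\qquad\text{as }z\to+\infty.
\]
Thus $(g,Bg)\leq0$.
\end{pf}

\subsection{A G\aa rding inequality}

The next lemma does not use (D).

\begin{lemma}\label{sos}
Let $j\geq(r+2)d$ be a multiple of $d$. Let $T\in\mathcal A_{2j}$ be symmetric with $\sigma(T)=\sum_a g_a^2$, where the $g_a\in S_j$ span $S_j$. Then $T$ is bounded below.
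\end{lemma}

\begin{pf}{Lemma \ref{sos}}
We first show that a monomial in $s_1,\dots,s_r$ of degree $n$, with $1\leq n<2j$, factors as $m'm''$ with $\deg m''<\deg m'\leq j$.
\begin{itemize}
\item If $n\leq j$, take $m''=1$.
\item If $j<n<j+rd$, let $m'$ be a maximal divisor of degree at most $j$. Then $\deg m''<(r+1)d\leq j-d<\deg m'$.
\item If $n\geq j+rd$, note that any monomial of degree at least $rd$ is divisible by some $s_l^{d/\deg s_l}$. Removing $j/d$ such factors in turn gives $m'$ of degree $j$.
\end{itemize}

Choose nested bases of $\mathcal A_0\subset\dots\subset\mathcal A_j$, starting with $1$. For $0\neq u\in C_c^\infty(X)$, let $\|u\|_n$ be the maximum of $\|Du\|$ over the basis of $\mathcal A_n$. The factorization and induction on $n$ give, for $D\in\mathcal A_n$ with $1\leq n<2j$,
\begin{equation}\label{split}
|(Du,u)|\leq C_D\max\big\{\|u\|_{n'}\|u\|_{n''}:\ n''<n'\leq j,\ n'+n''\leq n\big\}.
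\end{equation}

Let $0<n<j$, and apply \eqref{split} to $D^*D$ for $D$ in the basis of $\mathcal A_n$. Since the norms increase with the index, we get
\[
2\log\|u\|_n\leq C+\log\|u\|_{n-l}+\log\|u\|_{n+l}\quad\text{for some }1\leq l\leq\min(n,j-n),
\]
where $C>0$ does not depend on $u$ or $n$. So $a_n=\log\|u\|_n+Cn^2$ satisfies $2a_n<a_{n-l}+a_{n+l}$. Consequently $a_n$ minus any affine function of $n$ attains its maximum at $n=0$ or $n=j$. This yields
\begin{equation}\label{interp}
\|u\|_{j-1}\leq C'\|u\|_j^{1-1/j}\|u\|^{1/j}.
\end{equation}

Let $G_a\in\mathcal A_j$ be symmetric with symbol $g_a$. The $G_a$ span $\mathcal A_j$ modulo $\mathcal A_{j-1}$, and $T-\sum_aG_a^2\in\mathcal A_{2j-1}$. By \eqref{split},
\[
(Tu,u)\geq c\|u\|_j^2-C''\|u\|_j\|u\|_{j-1}
\]
with $c>0$. Now apply \eqref{interp} and Young's inequality.
\end{pf}

\begin{proposition}\label{garding}
Assume {\rm(D)}. Every symmetric $T\in\mathcal A_{2dl}$ with definite symbol is bounded below.
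\end{proposition}

\begin{pf}{Proposition \ref{garding}}
We use Schm\"udgen's theorem \cite{Sch}: if a finitely generated commutative $\R$-algebra has a compact set of real points, then each element which is strictly positive on that set is a sum of squares. Apply it in $\mathcal O$ to $\sigma(T)/\nu^l-\epsilon$, with $\epsilon>0$ small. For all large $k$ we obtain
\[
\nu^{2k}\sigma(T)=\nu^l\sum\nolimits_af_a^2+\epsilon\,\nu^{2k+l},\qquad f_a\in S_{2dk}.
\]
Put $j=(2k+l)d$. Since $S_j=(S_d)^{2k+l}$, the right side is a sum of squares of elements spanning $S_j$.

Let $N=1+\sum_aM_a^2$, where $M_a\in\mathcal A_d$ is symmetric with symbol $m_a$. Then $\|Nu\|\geq\|u\|$ on $C_c^\infty(X)$. Lemma \ref{sos}, applied to $N^kTN^k$, gives $C>0$ such that
\begin{equation}\label{onrange}
(TN^k\phi,N^k\phi)\geq-C\|\phi\|^2\geq-C\|N^k\phi\|^2,\qquad\phi\in C_c^\infty(X).
\end{equation}

We have $\|N^k(T-\ii)\phi\|\geq\|\phi\|$ on $C_c^\infty(X)$. By (D), the equation $N^k(T-\ii)v=0$ then has no nonzero solution $v\in L^2(X)$. So $(T+\ii)N^kC_c^\infty(X)$ is dense. Given $u\in C_c^\infty(X)$, choose $\phi_n\in C_c^\infty(X)$ with $(T+\ii)N^k\phi_n\to(T+\ii)u$. As $T$ is symmetric, $N^k\phi_n\to u$ and $TN^k\phi_n\to Tu$. Now \eqref{onrange} gives $(Tu,u)\geq-C\|u\|^2$.
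\end{pf}

\subsection{Proof of Theorem \ref{main}}

\begin{pf}{Theorem \ref{main}}
The implication (a)$\Rightarrow$(b) is trivial, and (c)$\Rightarrow$(d) is Proposition \ref{nilp}.

(b)$\Rightarrow$(c). By Lemma \ref{minmax}, (D) holds. Suppose that $e\in\h^\perp$ is a nonzero nilpotent element with a closed orbit. Let $Q,W,B\in\mathcal A$ be symmetric elements whose symbols are the polynomials $q,w,b$ of Proposition \ref{triple}. By Proposition \ref{garding}, we may add a constant to $W$ so that $W\geq2$. Put $P=-\ii Q-W/2$. Then $P+P^*=-W\leq-2$, and
\[
BP+P^*B=\ii[Q,B]-\tfrac12(BW+WB)
\]
has the definite symbol $\{q,b\}-wb$. So $BP+P^*B\geq-2C$ for some $C>0$, and
\[
(B-C)P+P^*(B-C)\geq-2C+CW\geq0.
\]
Lemma \ref{lyap} gives $B\leq C$.

However, the principal symbol of the differential operator $B$ at the covector $e$ is $b(e)>0$. Take a real function $\varphi$ with ${\rm d}\varphi=e$ at the base point, and a nonzero cutoff $\chi$ supported close to that point. Then $g_t=\chi\exp(\ii t\varphi)$ has constant norm, and $(Bg_t,g_t)\to+\infty$ as $t\to+\infty$. This is a contradiction.

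(d)$\Rightarrow$(e). Write $L^2(X)\cong\int^\oplus\mathcal H_\pi\otimes M_\pi\,{\rm d}\pi$. For almost every $\pi$, the multiplicity $\dim M_\pi$ is at most $\dim\operatorname{Hom}_G(\mathcal H_\pi^\infty,C^\infty(X))$ (see \cite{Be}). On a real spherical space the latter is finite for every irreducible admissible $\pi$, by \cite[Theorem A(1)]{KO}.

(e)$\Rightarrow$(a). A bounded operator commuting with $G$ has the form $\int^\oplus1\otimes T_\pi\,{\rm d}\pi$. If it has dense range, then so does almost every $T_\pi$. As $\dim M_\pi<\infty$, the operator is then injective.

Let $D\in\mathbb D(X)$ be symmetric, and let $E_\pm$ be the orthogonal projection onto the closed range of $\overline D\pm\ii$. The bounded operator $(\overline D\pm\ii)^{-1}E_\pm$ commutes with $G$, and its range contains $C_c^\infty(X)$. It is therefore injective. So $E_\pm=1$, and $\overline D$ is self-adjoint.
\end{pf}

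\section{Operators of Low Order on $SL_n(\R)/A$}\label{secsl}

\subsection{Two reductions}

\begin{lemma}\label{central}
Let $D,Z\in\mathbb D(X)$ be symmetric, with $Z$ induced by the center of $U(\g_\C)$. Then $D+Z$ is essentially self-adjoint if and only if $D$ is.
\end{lemma}

\begin{pf}{Lemma \ref{central}}
It suffices to prove the ``if'' part. Let $\psi\in C_c^\infty(G)$. Left convolution by $\psi$ is bounded, preserves $C_c^\infty(X)$, and commutes with $D$ and $Z$. The map $u\mapsto Z(\psi*u)$ is also bounded, since it is convolution by a derivative of $\psi$.

Let $u\in\Dom(D+Z)$. Then $\psi*u\in\Dom(D)$, so $\psi*u$ is the limit of some $u_n\in C_c^\infty(X)$ in the graph norm of $D$. It follows that $\psi*u_n\to\psi*\psi*u$ in the graph norm of $D+Z$. As $\psi$ runs through an approximate identity, $\psi*\psi*u\to u$ in the same norm. So $C_c^\infty(X)$ is dense in $\Dom(D+Z)$.
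\end{pf}

\begin{lemma}\label{fiber}
Embed $SL_m(\R)$ in $SL_n(\R)$ on any $m$ of the indices, and put $A_m=A\cap SL_m(\R)$. A symmetric element of $U(\mathfrak{sl}_m(\C))^{A_m}$ is essentially self-adjoint on $SL_n(\R)/A$ if and only if it is so on $Y=SL_m(\R)/A_m$.
\end{lemma}

\begin{pf}{Lemma \ref{fiber}}
The space $SL_n(\R)/A$ fibers over $SL_n(\R)/SL_m(\R)A$ with fiber $Y$. Choose a smooth section of $SL_n(\R)$ over an open subset $V$ of the base of full measure. It identifies $L^2(SL_n(\R)/A)$ with $L^2(V)\otimes L^2(Y)$, and the operator with $1\otimes D_Y$. If $(D_Y\pm\ii)C_c^\infty(Y)$ is dense, so is its tensor product with $C_c^\infty(V)$. Conversely, if $0\neq v\in L^2(Y)$ solves $D_Yv=\pm\ii v$, then $\chi\otimes v$ solves the same equation on $SL_n(\R)/A$ for every $\chi\in C_c^\infty(V)$.
\end{pf}

\subsection{Reduction to ordinary differential operators}

Let $G=SL_3(\R)$, $K=SO_3(\R)$ and $X=G/A$. Consider the pairs $(p,q)$ of a nonzero row vector and a nonzero column vector in $\R^3$ with $pq=0$. For $\lambda=(\mu,\kappa)\in\R^2$, let $I_\lambda$ be the space of smooth functions of $(p,q)$ such that
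\[
\Phi(rp,r'q)=|r|^{-1+\ii(\mu+3\kappa)}|r'|^{-1+\ii(\mu-3\kappa)}\Phi(p,q),\qquad r,r'\in\R^\times.
\]
With the action $(\pi_\lambda(g)\Phi)(p,q)=\Phi(pg,g^{-1}q)$, these are the unitary spherical principal series. They are irreducible \cite{Ko}. The norm is obtained by integrating $|\Phi|^2\delta(pq)\,{\rm d}p\,{\rm d}q$ modulo the two scalings. Let $\Phi_\lambda$ be the $K$-fixed vector, normalized so that $|\Phi_\lambda|=\Phi_0=|p|^{-1}|q|^{-1}$.

Put $x_j=p_jq_j$, so that $x_1+x_2+x_3=0$. The group $A$ acts freely and properly on the open part of the flag manifold where $x_1x_2x_3\neq0$. There, the $A$-invariant functions with the above homogeneity are
\begin{equation}\label{ansatz}
\Phi=\prod\nolimits_j|p_j/q_j|^{\ii\kappa}\cdot|x_3|^{-1+\ii\mu}f(t),\qquad t=-x_1/x_3\in\R\setminus\{0,1\},
\end{equation}
with one function $f$ for each of the four sign patterns of $\pm p$. The quotient norm is that of $\mathcal M:=L^2(\R,{\rm d}t)^4$. Each $D\in\mathbb D(X)$ acts on $f$ through $\pi_\lambda$, as an ordinary differential operator $D^\lambda$.

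\begin{lemma}\label{ode}
With $\partial={\rm d}/{\rm d}t$, we have
\begin{align*}
D_{12}^\lambda&=-\partial\,t(1-t)\,\partial-\frac{\kappa^2}{t(1-t)},\\
D_{13}^\lambda&=\big(\ii\mu+(1-t)\partial\big)\,t\,\big(\ii\mu-1+(1-t)\partial\big)+\frac{\kappa^2(1-t)^2}{t},\\
D_{23}^\lambda&=(\ii\mu-t\partial)\,(1-t)\,(\ii\mu-1-t\partial)+\frac{\kappa^2t^2}{1-t}.
\end{align*}
These operators are formally self-adjoint with respect to ${\rm d}t$.
\end{lemma}

\begin{pf}{Lemma \ref{ode}}
See Appendix \ref{app}.
\end{pf}

For $\phi\in C_c^\infty(K\backslash G)$ put $\widehat\phi_\lambda=\int_G\phi(g)\pi_\lambda(g^{-1})\Phi_\lambda\,{\rm d}g$. By Helgason's Plancherel theorem \cite[Chapter III]{He}, this transform extends to a $G$-equivariant unitary map from $L^2(K\backslash G)$ onto $\int^\oplus_{\mathcal C}\pi_\lambda\,{\rm d}m(\lambda)$. Here $\mathcal C\subset\R^2$ is an open Weyl chamber, and ${\rm d}m$ has a positive continuous density of polynomial growth. Moreover, $|\widehat\phi_\lambda|\leq C_N(1+|\lambda|)^{-N}\Phi_0$ for every $N$. We pass to $X$ by integrating matrix coefficients over $A$, as in \cite[\S6]{SV}.

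\begin{lemma}\label{transform}
There is a unitary map $\mathcal T$ from $L^2(X)^K$ onto $L^2(\mathcal C,{\rm d}m;\mathcal M)$ with the following property. For $\psi\in C_c^\infty(X)^K$ and $D\in\mathbb D(X)$, we have $\mathcal T(D\psi)(\lambda)=D^\lambda\mathcal T\psi(\lambda)$ as distributions on $\R\setminus\{0,1\}$.
\end{lemma}

\begin{pf}{Lemma \ref{transform}}
For $\Phi\in I_\lambda$ put $\Phi^A=\int_A\pi_\lambda(a)\Phi\,{\rm d}a$. With suitably normalized measures, unfolding gives
\begin{equation}\label{unfold}
\|\Phi^A\|_{\mathcal M}^2=\int_A(\pi_\lambda(a)\Phi,\Phi)\,{\rm d}a.
\end{equation}
For $\Phi=\Phi_0$ the integrand is Harish-Chandra's function $\Xi$, which decays exponentially on $A$. By domination, \eqref{unfold} is valid for all $\Phi$, and $\|\Phi^A\|_{\mathcal M}\leq C\sup|\Phi/\Phi_0|$ with $C$ independent of $\lambda$.

Each $\psi\in C_c^\infty(X)^K$ has the form $\psi(gA)=\int_A\phi(ga)\,{\rm d}a$ with $\phi\in C_c^\infty(K\backslash G)$. The bounds above justify the use of Fubini's theorem in
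\[
\|\psi\|^2=\int_A(\phi(\cdot\,a),\phi)_{L^2(G)}\,{\rm d}a=\int_{\mathcal C}\|\widehat\phi_\lambda^A\|_{\mathcal M}^2\,{\rm d}m(\lambda).
\]
So $\mathcal T\psi(\lambda)=\widehat\phi_\lambda^A$ defines an isometry. It intertwines $D$ and $D^\lambda$, because $U(\g_\C)^A$ commutes with both integrations over $A$.

Let $v$ be orthogonal to the range of $\mathcal T$. Convolving $\phi$ on the left with a bi-$K$-invariant test function multiplies $\widehat\phi_\lambda$ by a spherical transform. These transforms are dense in $C_0(\overline{\mathcal C})$ by the Stone--Weierstrass theorem. Hence $(\widehat\phi_\lambda^A,v(\lambda))=0$ for almost all $\lambda$. By separability, the exceptional set may be chosen independent of $\phi$.

By irreducibility, the vectors $\widehat\phi_\lambda$ include all $K$-finite vectors. They are thus dense in $I_\lambda$ for the norm $\sup|\Phi/\Phi_0|$. Finally, the functions $\Phi^A$ include $C_c^\infty(\R\setminus\{0,1\})^4$. So $v=0$.
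\end{pf}

\subsection{Proof of Theorem \ref{sl}}

\begin{pf}{Theorem \ref{sl}}
By Lemmas \ref{central} and \ref{fiber}, we may assume $Z=0$ and then $n=3$. We recall from \cite[\S2.1, \S3.1]{FLZ} that $D_{12}+D_{13}+D_{23}$ and $D_{123}+D_{213}$ are induced by the center of $U(\g_\C)$, and that
\[
D_{123}-D_{213}=[D_{12},D_{13}]=[D_{23},D_{12}].
\]
By Lemma \ref{central} again, it suffices to study
\[
D=aD_{23}+bD_{13}+cD_{12}+\ii\varepsilon[D_{23},D_{12}],\qquad\varepsilon=(s-s')/2.
\]

Suppose that $\varepsilon=0$ and that two of $a,b,c$ coincide. Modulo the center, $D$ is then a multiple of a single $D_{jk}$. On $SL_2(\R)/A_2$ this operator is central, so Lemmas \ref{central} and \ref{fiber} show that $D$ is essentially self-adjoint.

In each remaining case we choose a point $t_0$, and write $\tau=t-t_0$ and $\theta=\tau\partial$. By Lemma \ref{ode}, we shall have
\[
\tau D^\lambda=\sum\nolimits_{j\leq3}a_j(\tau)\theta^j
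\]
with $a_j$ smooth near $0$. Put $\mathcal P(z)=\sum_ja_j(0)z^j$. Call $f$ \emph{admissible} if $f$ and all $(D_{12}^\lambda)^kf$ lie in $L^2(\R\setminus\{0,1\})$. By Lemma \ref{transform}, the components of $\mathcal T\psi(\lambda)$ are admissible for $\psi\in C_c^\infty(X)^K$. Admissible functions are smooth away from $0$ and $1$, by ellipticity.

\emph{Case 1: $\varepsilon=0$ and $a,b,c$ are distinct.} The coefficient of $\partial^2$ in $D^\lambda$ is
\[
\alpha(t)=t(1-t)\big(at+b(1-t)-c\big),
\]
and that of $\partial$ is $\alpha'(t)+2\ii\mu(b-a)t(1-t)$. Take $t_0=(c-b)/(a-b)\notin\{0,1\}$. This is a simple zero of $\alpha$, and
\[
\mathcal P(z)=\alpha'(t_0)\,z(z-\ii\eta),\qquad\eta=2\mu.
\]
Put $\mathcal E=\{0\}$.

\emph{Case 2: $\varepsilon\neq0$.} Take $t_0=0$. To leading order in $t$,
\[
-D_{12}^\lambda t^z\sim D_{13}^\lambda t^z\sim(z^2+\kappa^2)t^{z-1},\qquad D_{23}^\lambda t^z\sim(\ii\mu-z)(\ii\mu-1-z)t^z.
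\]
Hence
\[
\mathcal P(z)=2\ii\varepsilon(z^2+\kappa^2)(z-\ii\eta),\qquad\eta=\mu+\frac{b-c}{2\varepsilon}.
\]
Put $\mathcal E=\{\ii\kappa,-\ii\kappa\}$.

From now on, $\lambda$ lies in a closed disc $\Delta\subset\mathcal C$ on which $\kappa\neq0$ and $\ii\eta\notin\mathcal E$. We claim that every admissible $f$ satisfies, for suitable constants $c_z$,
\begin{equation}\label{asym}
\theta^j\Big(f-\sum\nolimits_{z\in\mathcal E}c_z\tau^z\Big)\longrightarrow0\quad\text{as }\tau\to0+,\qquad j=0,1,2.
\end{equation}
In Case 1 this follows from smoothness. In Case 2, the equation $D_{12}^\lambda f=0$ has solutions $f_\pm$ equal to $t^{\pm\ii\kappa}$ times an analytic function with value $1$ at $0$. Variation of constants gives $f=\gamma_+f_++\gamma_-f_-$ and $\theta f=\gamma_+\theta f_++\gamma_-\theta f_-$. Here $\gamma_\pm'$ is a constant multiple of $f_\mp D_{12}^\lambda f$, and so is integrable near $0$. This proves \eqref{asym} for $j=0,1$. The same argument shows that the admissible function $D_{12}^\lambda f$ is bounded near $0$. The formula for $D_{12}^\lambda$ then gives $\theta^2f=-\kappa^2f+O(t)$, which settles $j=2$.

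Let $v_\lambda=\chi(\tau)\tau^{\ii\eta}$ for $\tau>0$, where $\chi$ is a fixed cutoff of small support which equals $1$ near $0$. Let $v_\lambda'$ denote $D^\lambda v_\lambda$ for $\tau>0$, and extend both functions by zero. Since $\mathcal P(\ii\eta)=0$, both are bounded, uniformly for $\lambda\in\Delta$.

The operator $\tau D^\lambda$ is formally self-adjoint for ${\rm d}\tau/\tau$. Integration by parts gives
\[
\int_{\epsilon}^\infty\big(D^\lambda f\cdot\overline{v_\lambda}-f\,\overline{v'_\lambda}\big)\,{\rm d}\tau=-[f,v_\lambda](\epsilon).
\]
The bracket is a sesquilinear form in $\theta^jf$ and $\theta^kv_\lambda$, $j,k\leq2$, whose coefficients are continuous at $\tau=0$. Their values at $0$ are the coefficients of the bracket of $\mathcal P(\theta)$. For imaginary $z,z'$, the latter bracket of $\tau^z$ and $\tau^{z'}$ equals
\[
\frac{\mathcal P(z)-\mathcal P(z')}{z-z'}\,\tau^{z-z'}\quad\text{if }z\neq z',\qquad\mathcal P'(z)\quad\text{if }z=z'.
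\]
Since $\mathcal P$ vanishes on $\mathcal E\cup\{\ii\eta\}$, it follows from \eqref{asym} that
\begin{equation}\label{flux}
(D^\lambda f,v_\lambda)=(f,v'_\lambda),\qquad 2\ii\im(v'_\lambda,v_\lambda)=-\mathcal P'(\ii\eta)\neq0,
\end{equation}
for every admissible $f$ with $D^\lambda f\in L^2$.

Place $v_\lambda$ and $v_\lambda'$ in the first summand of $\mathcal M$. Define $u=\mathcal T^{-1}(1_\Delta v_\lambda)$ and $u'=\mathcal T^{-1}(1_\Delta v'_\lambda)$. By \eqref{flux}, $(D\psi,u)=(\psi,u')$ for all $\psi\in C_c^\infty(X)^K$. Averaging over $K$ extends this to all $\psi\in C_c^\infty(X)$. Thus $u\in\Dom(D)$ and $Du=u'$.

By continuity, $\im(v_\lambda',v_\lambda)$ has constant sign on $\Delta$. So $\im(Du,u)\neq0$. The Hilbert space adjoint of $D$ is therefore not symmetric, and $D$ is not essentially self-adjoint.
\end{pf}

\section{A Non-Reductive Example}\label{secnonred}

The subgroup below is modeled on Nagata's construction \cite{Na}. Let $G=SL_2(\R)^6$, and let $e_j,h_j,f_j$, $0\leq j\leq5$, be the standard bases of the Lie algebras of the factors. Sums over $j$ run from $1$ to $5$. Let $H$ be the connected subgroup with Lie algebra
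\[
\h=\R\Big(\sum h_j-3h_0\Big)\oplus\R e_0\oplus\Big\{\sum w_je_j:\ \sum w_j=\sum jw_j=0\Big\}.
\]
We regard $e_j,h_j,f_j$ as linear functions on $\g^*$, and put $c_j=h_j^2+4e_jf_j$.

\begin{lemma}\label{few}
Every $H$-invariant polynomial $F$ on $\h^\perp$ is a polynomial in $h_0,c_1,\dots,c_5$.
\end{lemma}

\begin{pf}{Lemma \ref{few}}
We work over $\C$. On $\h^\perp$ we have $e_0=0$ and $E:=\sum h_j=3h_0$. Also $e_j=\zeta_1-j\zeta_2$ for $1\leq j\leq5$, where $\zeta_1,\zeta_2$ are free coordinates. Since $\ad e_0$ acts as $h_0\,\partial/\partial f_0$, the polynomial $F$ does not involve $f_0$.

Put $u=\zeta_1/\zeta_2$ and $s=\sum h_j/(u-j)$. Where $\zeta_2e_1\cdots e_5\neq0$, we use the coordinates $\zeta_2,u,h_j,c_j$ with $1\leq j\leq5$. The torus in $H$ rescales $\zeta_2$ and fixes the others. The element $\sum w_je_j$ translates $h_j$ by $-2w_j\zeta_2(u-j)$, and these translations fill the subspace $E=s=0$. Hence
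\[
F=\sum\nolimits_{l=0}^kg_l(u,E,c)\,s^l,
\]
where the $g_l$ are polynomial in $(E,c)$ and rational in $u$, with finite poles only at $1,\dots,5$. Assume $g_k\neq0$. Fix a generic value of $(E,c)$, and write $F=F(u,s)$.

Near $u=j$, take $\zeta_2=1$, $h_j=\pm\sqrt{c_j}$ and $f_j=0$. Put $s_\pm=\pm\sqrt{c_j}/(u-j)$. The other $h_l$ can be chosen holomorphic in $(u,z)$ so that $E$ has the given value and $s=s_\pm+z$. The other $f_l=(c_l-h_l^2)/4e_l$ are then holomorphic too. So $F(u,s_\pm+z)$ is holomorphic at $u=j$, and all $s$-derivatives of $F$ at $s_\pm$ stay bounded as $u\to j$.

Let $m=\lceil k/2\rceil$ and $m'=k+1-m\geq m$. Then $g_k$ is the sum of the residues of $F(u,s)(s-s_+)^{-m}(s-s_-)^{-m'}$ at $s_\pm$. Therefore
\[
g_k=O(|s_+-s_-|^{-m})=O(|u-j|^m).
\]

Near $u=\infty$, take $\zeta_1=1$. Since $u^2s-uE=\sum juh_j/(u-j)$, the same reasoning shows that $F(u,E/u+z/u^2)$ is holomorphic at $u=\infty$. So $g_k=O(|u|^{2k})$.

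Thus $g_k$ is a nonzero polynomial in $u$ of degree at most $2k$, with at least $5k/2$ zeros. This forces $k=0$, and $g_0$ is independent of $u$.
\end{pf}

\begin{pf}{Proposition \ref{nonred}}
The trace of $\ad(\sum h_j-3h_0)$ on $\h$ is $3\cdot2-6=0$, so $H$ is unimodular. Since $\dim H=5<6=\dim G/P_0$, the space $X=G/H$ is not real spherical.

The group $\exp(\R h_0)$ normalizes $H$. It acts on $X$ from the right and multiplies the invariant measure by a character. After normalization, we obtain a unitary representation of $G\times\R$ on $L^2(X)$. By Lemma \ref{few} and induction on the order, $\mathbb D(X)$ is generated by the Casimir operators and the generator of this right action. Hence every element of $\mathbb D(X)$ is induced by the center of the enveloping algebra of $G\times\R$. The proof of Lemma \ref{central}, with $D=0$ and with $G\times\R$ in place of $G$, shows that the symmetric elements are essentially self-adjoint.
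\end{pf}

\appendix

\section{Computations in the Principal Series}\label{app}

\begin{pf}{Lemma \ref{ode}}
We have $\pi_\lambda(E_{jk})=p_j\,\partial/\partial p_k-q_k\,\partial/\partial q_j$. Write \eqref{ansatz} as $\Phi=\Pi\,F(x)$ with $\Pi=\prod_l|p_l/q_l|^{\ii\kappa}$, and put
\[
\partial_{jk}=\frac{\partial}{\partial x_k}-\frac{\partial}{\partial x_j},\qquad\omega_{jk}=\ii\kappa\Big(\frac1{x_j}+\frac1{x_k}\Big).
\]
The field $\partial_{jk}$ is tangent to the plane $x_1+x_2+x_3=0$. Direct differentiation gives
\[
\pi_\lambda(E_{jk})(\Pi F)=p_jq_k\,\Pi\,(\partial_{jk}+\omega_{jk})F,\qquad\pi_\lambda(E_{jk})(p_kq_j)=x_j-x_k=\partial_{jk}(x_jx_k).
\]
On $A$-invariant functions, $D_{jk}$ acts as $E_{jk}E_{kj}$. It therefore acts on $F$ as
\[
(\partial_{jk}+\omega_{jk})\,x_jx_k\,(-\partial_{jk}+\omega_{jk})=-\partial_{jk}\,x_jx_k\,\partial_{jk}-\kappa^2\frac{(x_j+x_k)^2}{x_jx_k}.
\]
Here we used that $\partial_{jk}$ kills $x_jx_k\omega_{jk}=\ii\kappa(x_j+x_k)$.

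Now put $x=r(t,1-t,-1)$ with $r>0$, so that $F=r^{-1+\ii\mu}f(t)$. Then
\[
\partial_{12}=-\frac1r\,\partial_t,\qquad\partial_{13}=-\partial_r-\frac{1-t}{r}\,\partial_t,\qquad\partial_{23}=-\partial_r+\frac tr\,\partial_t,
\]
and substitution yields the three formulas. They are formally self-adjoint, because in each of them the right factor has as its adjoint the negative of the left factor.

Finally, $\delta(pq)\,{\rm d}p\,{\rm d}q=r\,{\rm d}r\,{\rm d}t\prod_j{\rm d}p_j/|p_j|$ and $|\Phi|^2=r^{-2}|f|^2$. This confirms that the quotient norm is that of $L^2({\rm d}t)$.
\end{pf}

\end{document}
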